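\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\g}{\mathbf{g}}
\renewcommand{\c}{\mathbf{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ck}{^{\vee}}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\Tits}{\mathrm{Tits}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\hCone}{\widehat{\mathrm{Cone}}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\DC}{\mathrm{DC}}
\DeclareMathOperator{\Camb}{Camb}
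\DeclareMathOperator{\DCamb}{DCamb}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cambrian frameworks for arbitrary exchange matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Cambrian framework for every skew-symmetrizable exchange matrix $B$, with no restriction on oriented cycles or on type.
Its vertices are the sortable elements of Reading and Speyer, its labels are roots computed from sorting words, and its cones are exactly the $\g$-vector cones that meet the interior of the Tits cone.
Adjoining an antipodal copy of the framework for $-B$ gives a doubled Cambrian framework, previously available only when $B$ is acyclic or an oriented cycle.
We determine exactly when the doubled framework is complete.
For indecomposable $B$, this happens if and only if the Cartan companion is of finite or affine type, or $B$ is $2\times2$, or $B$ is one of two oriented triangles with indefinite Cartan companion.
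\end{abstract}

\maketitle

\section{Introduction}
An exchange matrix $B$ determines a Cartan matrix, and one may ask how much of the principal coefficients cluster algebra $\A_\bullet(B)$ can be seen in the associated Coxeter group.
Reading and Speyer pursued this question in \cite{framework,afframe,oriented} with three tools: frameworks, sortable elements, and doubling.
They obtained a complete model whenever the Cartan matrix is of finite or affine type.
The last case to be settled was the oriented $n$-cycle \cite{oriented}, which is also the only non-acyclic case they treat.
In this paper, we carry out the construction for every exchange matrix, and we determine exactly when the resulting model is complete.

We first recall the setting.
Let $B=[b_{ij}]$ be an $n\times n$ skew-symmetrizable integer matrix.
Its \newword{Cartan companion} $A=\Cart(B)$ has $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ for $i\ne j$.
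Let $W$ be the Coxeter group of $A$, with fundamental chamber $D$ and Tits cone $\Tits(A)$.
The signs in $B$ are recorded by the orientation $\Omega$ of the diagram of $A$ that has an arrow $i\leftarrow j$ when $b_{ij}>0$.
We call $B$ \newword{acyclic} if $\Omega$ is acyclic, and \newword{indecomposable} if $\Omega$ is connected.

A framework is a graph with $n$ vectors attached to each vertex, subject to rules that make these labels behave like $\c$-vectors.
It models part of the exchange graph, and it is complete if no edge is left dangling.
When $B$ is acyclic, the sortable elements of $W$ are the vertices of a framework whose cones cover the Tits cone \cite{framework}.
One can double this framework using an antipodal copy of the framework for $-B$.
The result is complete in affine type and when $n=2$, and an example shows that it is not always complete \cite{afframe}.

Sortable elements were defined for arbitrary $\Omega$ in \cite{cyclic}.
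They form a graph $\Camb_\Omega$, and there is a projection $\pidown^\Omega$ from $W$ onto them.
The difficulty, pointed out in \cite{cyclic} and in \cite[Section~5]{oriented}, is that a sortable element may receive fewer than $n$ labels.
For the oriented cycle, at most one label is missing, and in \cite{oriented} it is borrowed from a matching vertex of the antipodal copy.
In general, many labels may be missing and there may be no matching vertex.

We supply the missing labels by a recursion along the sorting word, obtaining a labeling $\hC_\Omega$ and simplicial cones $\hCone_\Omega(v)$.
The main point is that the new walls never enter the interior of the Tits cone.

\begin{theorem}\label{camb thm}
For every exchange matrix $B$, the pair $(\Camb_\Omega,\hC_\Omega)$ is a descending, exact, well-connected, polyhedral, simply connected framework, and its labels are real or imaginary roots.
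The cones $\hCone_\Omega(v)$ are exactly the $\g$-vector cones of $\A_\bullet(B)$ that meet the interior of $\Tits(A)$.
For $w\in W$, we have $wD\subseteq\hCone_\Omega(v)$ if and only if $\pidown^\Omega(w)=v$.
\end{theorem}

Doubling now makes sense for every $B$, and produces a labeled graph that we denote by $(\DCamb_\Omega,\DC_\Omega)$.

\begin{theorem}\label{double thm}
For every exchange matrix $B$, the pair $(\DCamb_\Omega,\DC_\Omega)$ is a polyhedral framework.
If $B$ is indecomposable, then this framework is complete if and only if one of the following holds.
\begin{enumerate}
\item $\Cart(B)$ is of finite or affine type.
\item $n=2$.
\item Up to reindexing, $B$ is
$\begin{bsmallmatrix*}[r]0&2&-1\\-1&0&1\\1&-2&0\end{bsmallmatrix*}$ or
$\begin{bsmallmatrix*}[r]0&1&-1\\-2&0&2\\1&-1&0\end{bsmallmatrix*}$.
\end{enumerate}
It is complete and descending if and only if $\Cart(B)$ is of finite type, or $B$ is the oriented $n$-cycle, or \textup{(3)} holds.

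If $B$ is decomposable, then the framework is complete if and only if each indecomposable block is on the list above and at most one block has an infinite Coxeter group.
\end{theorem}

A descending framework is exact, well-connected, polyhedral and simply connected.
Thus Theorem~\ref{double thm} contains the main theorem of \cite{oriented} and identifies all indecomposable matrices for which its conclusion holds.
The proofs also give the following consequences for cluster algebras.

\begin{cor}\label{cluster cor}
For every $B$, the support of the $\g$-vector fan contains $\Tits(A)$.
The graph $\DCamb_\Omega$ is an induced subgraph of the exchange graph of $\A_\bullet(B)$.
At each vertex, the labels are the $\c$-vectors, and the exchange matrix and $\g$-vectors are obtained from them as in Theorem~\ref{known}.
In the complete cases of Theorem~\ref{double thm}, the subgraph is the whole exchange graph.
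In all other cases, some $\g$-vector cone misses the interiors of both $\Tits(A)$ and $-\Tits(A)$.
\end{cor}

So we do not obtain a complete model for every $B$; the corollary shows that no construction confined to cones meeting the two Tits cones can do so.
Also, unlike \cite{framework,afframe,oriented}, we use the structural results of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, and we give no independent proof of them.

Several other works are related to ours.
Speyer and Thomas \cite{ST} built a complete framework for acyclic $B$ from quiver representations, and Barkley and Defant \cite{BD} gave a lattice-theoretic model for the oriented cycle.
That $\c$-vectors are roots was already known for skew-symmetric $B$ \cite{NC} and in finite cluster type \cite{NS}.
Our passage between $B$ and its submatrices is an application of the separation formula of Fomin and Zelevinsky \cite{ca4}; see \cite{Qin} for a systematic study of freezing.
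Our use of mutation maps follows Reading \cite{universal}.
The acyclic part of the classification is a counterpart of Ringel's theorem that connected wild hereditary algebras with at least three simple modules have regular tilting modules \cite{Ringel}.
Our proof of that part ends with an appeal to a theorem of Seven \cite{Seven}.

Sections~\ref{root sec} through~\ref{camb sec} collect background and three lemmas on $\g$-vector fans.
Section~\ref{construction sec} gives the construction, and Section~\ref{tits sec} proves Theorem~\ref{camb thm}.
Section~\ref{missing sec} produces cones that miss both Tits cones, and Section~\ref{final sec} proves Theorem~\ref{double thm}.

\section{Root systems and Coxeter groups}\label{root sec}
Our conventions are those of \cite{framework}.
Let $I$ index the rows and columns of $B$, and fix $d_i>0$ with $d_ib_{ij}=-d_jb_{ji}$.
Write $[x]_+=\max(x,0)$.
Let $V$ be the real vector space whose basis consists of the simple roots $\alpha_i$.
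The simple co-roots are $\alpha_i\ck=d_i^{-1}\alpha_i$, and the basis of $V^*$ dual to the simple co-roots is $\set{\rho_i:i\in I}$.
A nonzero vector in $V$ is \newword{positive} if it is a nonnegative combination of simple roots, and \newword{negative} if its negation is positive.
We regard vectors in $V$ as linear functions on $V^*$.

Define a bilinear form $E$ by $E(\alpha_i\ck,\alpha_i)=1$ and $E(\alpha_i\ck,\alpha_j)=\min(b_{ij},0)$ for $i\neq j$.
Put
\[K(x,y)=E(x,y)+E(y,x),\qquad \omega(x,y)=E(x,y)-E(y,x).\]
Then $K(\alpha_i\ck,\alpha_j)=a_{ij}$ and $\omega(\alpha_i\ck,\alpha_j)=b_{ij}$.
The group $W$ is generated by the reflections $s_i:x\mapsto x-K(\alpha_i\ck,x)\alpha_i$.
We use $i$ and $s_i$ interchangeably as indices.
The cone $D\subseteq V^*$ is spanned by the $\rho_i$, and $\Tits(A)=\bigcup_{w\in W}wD$.
The Tits cone is all of $V^*$ in finite type, and its interior is an open halfspace in affine type.

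By a \newword{root} we mean a real or imaginary root of the Kac--Moody algebra of $A$.
A real root $\beta=w\alpha_i$ has co-root $\beta\ck=d_i^{-1}\beta$.
The following facts are found in \cite[Propositions~3.12, 5.1, 5.2 and Theorem~5.6]{Kac}.

\begin{proposition}\label{kac}\
\begin{enumerate}
\item If $\beta$ and $\gamma$ are positive roots, $\beta$ is real, and $m$ is an integer with $0\le m\le -K(\beta\ck,\gamma)$, then $\gamma+m\beta$ is a root.
\item A root $\gamma$ is imaginary if and only if $K(\gamma,\gamma)\le0$.
Imaginary roots exist if and only if $W$ is infinite, and $W$ permutes the positive ones.
\item A point $x\in V^*$ lies in $\Tits(A)$ if and only if only finitely many positive real roots take a negative value at $x$.
\end{enumerate}
\end{proposition}

By (2), a positive imaginary root is nonnegative on $\Tits(A)$, and hence strictly positive on its interior.
In particular, if $W$ is infinite, then $-\Tits(A)$ misses the interior of $\Tits(A)$.

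For $J\subseteq I$, let $B_J$ and $A_J$ be the principal submatrices, and let $W_J$, $V_J$ and $D_J$ be the associated group, space and fundamental chamber.
We identify $V_J^*$ with the span of $\set{\rho_j:j\in J}$.
The restriction map $V^*\to V_J^*$ is open, so by (3) it sends the interior of $\Tits(A)$ into the interior of $\Tits(A_J)$.

\section{Frameworks and $\g$-vector fans}\label{frame sec}
A \newword{framework} for $B$ is a connected $n$-regular graph, in which half-edges are allowed, with a \newword{label} $\beta\in V$ and a \newword{co-label} $\beta\ck$ for each pair consisting of a vertex and an edge at that vertex \cite[Section~2]{framework}.
Each label must be positive or negative, and each co-label must be a positive multiple of its label.
A \newword{base vertex} carries the simple roots and co-roots.
On crossing a full edge with label $\beta$, the vectors $\beta$ and $\beta\ck$ are negated, and the other labels and co-labels change by
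\begin{equation}\label{transition}
\gamma\mapsto\gamma+[\sgn(\beta)\omega(\beta\ck,\gamma)]_+\,\beta,\qquad
\gamma\ck\mapsto\gamma\ck+[-\sgn(\beta)\omega(\gamma\ck,\beta)]_+\,\beta\ck.
\end{equation}
We omit co-labels from the notation for a framework.

The cone of a vertex is the subset of $V^*$ on which its labels are nonnegative.
A framework is \newword{polyhedral} if these cones are distinct and are the maximal cones of a fan.
It is \newword{complete} if it has no half-edges.
Direct each edge away from the end where its label is negative.
The framework is \newword{descending} if only the base vertex has all labels positive, every edge with a negative label is full, and there is no infinite directed path.
Descending frameworks are exact, well-connected, polyhedral and simply connected \cite[Theorem~4.20]{framework}, so we will not need the definitions of the remaining adjectives.

We view $\c$-vectors in $V$ by simple root coordinates, and $\g$-vectors in $V^*$ by coordinates in the basis $\set{\rho_i}$.
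A \newword{$\g$-vector cone} is the cone spanned by the $\g$-vectors of a seed, and $\G(B)$ is the set of all such cones.
For $k\in I$, the \newword{mutation map} $\eta^B_k$ sends $\sum x_i\rho_i$ to $\sum x_i'\rho_i$, where $x_k'=-x_k$ and, for $i\ne k$,
\[x_i'=\begin{cases}x_i+[b_{ik}]_+x_k&\text{if }x_k\ge0,\\ x_i+[-b_{ik}]_+x_k&\text{if }x_k\le0.\end{cases}\]
The next theorem collects results of \cite{GHKK}, together with the consequences of sign-coherence derived in \cite{NZ} and \cite[Section~3]{framework}.

\begin{theorem}\label{known}
Consider a seed of $\A_\bullet(B)$ with $\c$-vectors $\beta_i$ and $\g$-vectors $g_i$, and put $\beta_i\ck=d_i^{-1}\beta_i$.
\begin{enumerate}
\item The $\beta_i$ are a basis of the root lattice, and each is positive or negative.
The exchange matrix of the seed is $[\omega(\beta_i\ck,\beta_j)]$.
Mutation at $k$ negates $\beta_k$ and acts on the other $\c$-vectors by \eqref{transition}, with $\beta=\beta_k$.
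\item The $g_i$ are the basis of the weight lattice dual to the $\beta_i\ck$.
If $\beta_k$ is positive, then mutation at $k$ replaces $g_k$ by $-g_k+\sum_i[-\omega(\beta_i\ck,\beta_k)]_+\,g_i$.
\item The cones in $\G(B)$ are the maximal cones of a simplicial fan, and each lies in a closed coordinate orthant.
A seed is determined by its cone, and a cluster variable by its $\g$-vector.
\item Every $F$-polynomial has nonnegative coefficients and constant term $1$.
\item Mutating the initial seed at $k$ changes all $\g$-vectors by $\eta_k^B$.
In particular, $\eta_k^B$ carries $\G(B)$ to $\G(\mu_kB)$.
\end{enumerate}
\end{theorem}

Call two cones \newword{adjacent} if they share a facet.
By Theorem~\ref{known}, any subset of $\G(B)$ that contains $D$ and is connected under adjacency defines a polyhedral framework.
Its full edges are the shared facets, its half-edges are the remaining facets, and its labels are the $\c$-vectors.
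This framework is complete if and only if the subset is all of $\G(B)$.
Conversely, a path from the base vertex in any framework gives a sequence of mutations, and the labels along the path are the resulting $\c$-vectors.

Our first lemma is implicit in the theory of the mutation fan \cite{universal}.

\begin{lemma}\label{antipodal}
The cones in $\G(B)\cup-\G(-B)$ are the maximal cones of a fan.
If $\G(B)$ and $-\G(-B)$ have a cone in common, then they are equal.
This is the case when $B$ is acyclic.
\end{lemma}
\begin{proof}
Since $\eta_k^{-B}(-x)=-\eta_k^B(x)$, the homeomorphism $\eta_k^B$ carries the two families to the corresponding families for $\mu_kB$.
It is linear on each cone, because each cone lies in an orthant.
Given $X\in\G(B)$ and $Y\in-\G(-B)$, we may therefore apply mutation maps until $X=D$.
As $Y$ lies in an orthant, $Y\cap D$ is a face of $Y$.
By symmetry, $X\cap Y$ is also a face of $X$.

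Each family is connected under adjacency and has a cone on both sides of each of its facets.
This gives the second assertion.
If $B$ is acyclic, number $I$ so that $b_{ij}>0$ implies $i<j$, and mutate at $n,n-1,\dots,1$.
Each step negates one $\c$-vector and fixes the others, so $-D\in\G(B)$.
\end{proof}

\begin{lemma}\label{lift}
Let $J\subseteq I$, and let $X\in\G(B_J)$ have $\c$-vectors $\beta_j$, $\g$-vectors $g_j$ and $F$-polynomials $F_j$, for $j\in J$.
For $r\notin J$, put
\[h_{rj}=\max\Bigl\{-\sum_{i\in J}b_{ri}e_i\ :\ \textstyle\prod_i y_i^{e_i}\text{ occurs in }F_j\Bigr\}.\]
Take a sequence of mutations that leads to $X$, and apply it to $B$.
The resulting cone $\widehat X\in\G(B)$ has $\g$-vectors $g_j+\sum_{r\notin J}h_{rj}\rho_r$ for $j\in J$ and $\rho_r$ for $r\notin J$.
Its $\c$-vectors are the $\beta_j$ and the vectors $\beta_r$ given by
\begin{equation}\label{lift eq}
d_r^{-1}\beta_r=\alpha_r\ck-\sum_{j\in J}h_{rj}\beta_j\ck\qquad(r\notin J).
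\end{equation}
\end{lemma}
\begin{proof}
In $\A_\bullet(B)$, regard the variables $x_r$ with $r\notin J$ as frozen.
We obtain a cluster algebra with exchange matrix $B_J$ and initial coefficients $y_i'=y_i\prod_{r\notin J}x_r^{b_{ri}}$.
By \cite[Corollary~6.3]{ca4}, the cluster variable indexed by $j$ is $x^{g_j}F_j(\hat y)$ divided by the tropical evaluation of $F_j$ at $y'$.
Here each $\hat y_i=y_i\prod_{l\in I}x_l^{b_{li}}$ has degree $0$ in the grading that defines $\g$-vectors.
By Theorem~\ref{known}(4), the tropical evaluation is $\prod_rx_r^{-h_{rj}}$.
This gives the $\g$-vectors, and taking the dual basis gives the $\c$-vectors.
\end{proof}

Thus $\widehat X$ depends only on $X$, and restriction maps $\widehat X$ onto $X$.
We call $\widehat X$ the \newword{lift} of $X$.
Adjacent cones have adjacent lifts.

\begin{lemma}\label{compatible}
Suppose $\rho_k$ and $-\rho_j$ are $\g$-vectors of one cone in $\G(B)$.
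Then $b_{jk}\le0$.
If $b_{jk}=0$, then there is no $i$ with $b_{ji}>0$ and $b_{ik}>0$.
\end{lemma}
\begin{proof}
Necessarily $j\neq k$.
The map $\eta_j^B$ fixes $\rho_k$ and sends $-\rho_j$ to $x=\rho_j-\sum_l[-b_{lj}]_+\rho_l$.
These two vectors lie in a common orthant, so $b_{kj}\ge0$, and thus $b_{jk}\le0$.
Suppose $b_{jk}=0$, $b_{ji}>0$ and $b_{ik}>0$.
Then $x_k=0$, $x_i<0$, and the $(k,i)$ entry of $\mu_jB$ is $b_{ki}<0$.
So $\eta_i^{\mu_jB}$ fixes $\rho_k$ and sends $x$ to a vector with negative $\rho_k$-coordinate.
This contradicts Theorem~\ref{known}(3).
\end{proof}

\section{Cambrian combinatorics}\label{camb sec}
Suppose first that $B$ is acyclic.
Let $c$ be the product of the $s_i$, in an order where $s_i$ precedes $s_j$ whenever $b_{ij}>0$, and write $E_c$ for $E$.
The \newword{$c$-sorting word} of $v\in W$ is the leftmost subword $a_1\cdots a_N$ of $c^\infty=ccc\cdots$ that is a reduced word for $v$.
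The letters taken from one copy of $c$ form a \newword{block}, and $v$ is \newword{$c$-sortable} if each block contains all letters of the next \cite{sortable}.
Let $v$ be $c$-sortable.
If the first unused copy of $s_r$ in $c^\infty$ is preceded by exactly $t$ letters of the sorting word, put $C_c^r(v)=a_1\cdots a_t\alpha_r$.
Let $C_c(v)$ be the set of these $n$ roots, and let $\Cone_c(v)$ be the cone they define.
The following is \cite[Lemma~5.11 and Theorem~5.12]{framework}.

\begin{theorem}\label{acyclic frame}
The Hasse diagram $\Camb_c$ of the weak order on $c$-sortable elements, with half-edges added, is a descending framework for $B$.
Its label sets are the $C_c(v)$, and its co-labels are the corresponding co-roots.
A cover $v'\lessdot v$ is labeled at $v'$ by the unique root $\beta\in C_c(v')$ with $-\beta\in C_c(v)$, and this root is positive.
\end{theorem}

The prefixes $v_t=a_1\cdots a_t$ are $c$-sortable and form a path in $\Camb_c$ from the identity $e$ to $v$.
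Put
\begin{equation}\label{psi}
\psi_t=a_1\cdots a_{t-1}\alpha_{a_t}.
\end{equation}
Then $\psi_t=C_c^{a_t}(v_{t-1})=-C_c^{a_t}(v_t)$, so $\psi_t$ labels the $t$-th edge of the path.
The roots $\psi_t$ are distinct and positive, and they are nonpositive on $vD$.

We need two more facts.
If $s$ is the first letter of $c$, then $\mu_sB$ is acyclic with Cartan companion $A$ and Coxeter element $scs$, and
\begin{equation}\label{E inv}
E_c(x,y)=E_{scs}(sx,sy)
\end{equation}
by \cite[Section~3]{typefree}.
In particular, $c$ preserves $\omega$.
Also, if $W$ is infinite and irreducible, then every prefix of $c^\infty$ is reduced \cite{Speyer}.

Now let $B$ be arbitrary.
A set $J\subseteq I$ is \newword{acyclic} if $B_J$ is, and we then write $c(\Omega,J)$ for the Coxeter element of $W_J$ defined by $B_J$.
Let $J(v)$ be the smallest $J$ with $v\in W_J$.
Following \cite{cyclic}, we call $v$ \newword{$\Omega$-sortable} if $J(v)$ is acyclic and $v$ is $c(\Omega,J(v))$-sortable.
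Such a $v$ is $c(\Omega,J)$-sortable, with the same sorting word, for every acyclic $J\supseteq J(v)$.
The Hasse diagram of the weak order on $\Omega$-sortable elements is $\Camb_\Omega$.

When $J=J(v)\cup\set r$ is acyclic, put $C_\Omega^r(v)=C^r_{c(\Omega,J)}(v)$.
The other labels are the missing ones.
Let $\Cone_\Omega(v)$ be the cone on which all labels $C_\Omega^r(v)$ that have been defined are nonnegative.
The following is \cite[Proposition~1.1 and Theorem~4.1]{cyclic}.

\begin{theorem}\label{fibers}
Below each $w\in W$ there is a unique maximal $\Omega$-sortable element $\pidown^\Omega(w)$.
For $\Omega$-sortable $v$, we have $\pidown^\Omega(w)=v$ if and only if $wD\subseteq\Cone_\Omega(v)$.
\end{theorem}

\section{Constructing a framework for an arbitrary exchange matrix}\label{construction sec}
The rule \eqref{transition} dictates how a missing label must change along a sorting word.
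We illustrate this before giving the definition.

\begin{example}\label{triangle ex}
Let $B$ be the first matrix in Theorem~\ref{double thm}(3), with $(d_1,d_2,d_3)=(1,2,1)$, and let $v=s_1s_2s_1$.
The known labels are $C_\Omega^1(v)=-\alpha_1-\alpha_2$ and $C_\Omega^2(v)=\alpha_2$.
The roots \eqref{psi} are $\alpha_1$, $2\alpha_1+\alpha_2$ and $\alpha_1+\alpha_2$, and the values of $\omega(\psi_t\ck,\alpha_3)$ are $-1$, $0$ and $1$.
So the label $\alpha_3$ is unchanged by the first two steps, and the third step turns it into $\gamma=\alpha_1+\alpha_2+\alpha_3$.
Since $K(\gamma,\gamma)=-2$, this label is not a real root.
Here the general case differs from the oriented cycle.
\end{example}

Let $v$ be $\Omega$-sortable, put $J=J(v)$ and $c=c(\Omega,J)$, and let $a_1\cdots a_N$ be the $c$-sorting word of $v$.
For $r\in J$, set $\hC_\Omega^r(v)=C_c^r(v)$.
For $r\notin J$, define
\begin{equation}\label{recursion}
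\gamma_0=\alpha_r,\qquad\gamma_t=\gamma_{t-1}+[\omega(\psi_t\ck,\gamma_{t-1})]_+\,\psi_t,\qquad\hC_\Omega^r(v)=\gamma_N.
\end{equation}
In both cases the co-label is $d_r^{-1}\hC^r_\Omega(v)$.
Let $\hC_\Omega(v)$ be the set of these $n$ labels, and let $\hCone_\Omega(v)$ be the cone on which they are nonnegative.
The labels produced by \eqref{recursion} are positive.

\begin{proposition}\label{is lift}
For every acyclic $J'\supseteq J(v)$, the cone $\hCone_\Omega(v)$ is the lift of $\Cone_{c(\Omega,J')}(v)\in\G(B_{J'})$, and $\hC_\Omega(v)$ is its set of $\c$-vectors.
Moreover, $\hC_\Omega^r(v)=C_\Omega^r(v)$ whenever the latter is defined.
\end{proposition}
\begin{proof}
Put $c'=c(\Omega,J')$.
The path $v_0,\dots,v_N$ in $\Camb_{c'}$ gives a sequence of mutations of $B_{J'}$, in which the $t$-th mutation is at the $\c$-vector $\psi_t\in V_J$.
As long as we mutate only in $J$, the $\c$-vector with index $r\notin J$ stays in $\alpha_r+V_J$.
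By induction, all of these mutations are in $J$, and the sequence does not depend on $J'$.

Apply the sequence to $B$.
Taking $J'=J$, we see that the $\c$-vectors indexed by $J$ end as $C_c(v)$.
By \eqref{transition}, the others obey \eqref{recursion}.
This proves the first assertion.
If $r\notin J$ and $J'=J\cup\set r$ is acyclic, then $C_\Omega^r(v)$ and $\gamma_N$ are both the unique element of $C_{c'}(v)$ outside $V_J$.
\end{proof}

\begin{proposition}\label{are roots}
Every label $\hC_\Omega^r(v)$ is a root.
\end{proposition}
\begin{proof}
We first claim that $E_c(\psi_t,\psi_u)\le0$ for $u<t$, for every $c$-sortable element.
We argue by induction on rank and length.
Let $s$ be the first letter of $c$.
If $s$ does not occur in the sorting word, we delete $s$ and use induction on rank.
Otherwise $a_1=s$, and $a_2\cdots a_N$ is the $scs$-sorting word of an $scs$-sortable element, with roots $s\psi_2,\dots,s\psi_N$.
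For $u>1$, the claim follows from \eqref{E inv} and induction on length.
For $u=1$, we have $E_c(\psi_t,\alpha_s)=-E_{scs}(s\psi_t,\alpha_s)$.
This is nonpositive, because $s\psi_t$ is positive and $E_{scs}(\alpha_i,\alpha_s)\ge0$ for all $i$.

Now let $r\notin J$.
We have $E(\psi_t,\alpha_r)\le0$, so the claim gives $E(\psi_t\ck,\gamma_{t-1})\le0$.
Equivalently, $\omega(\psi_t\ck,\gamma_{t-1})\le-K(\psi_t\ck,\gamma_{t-1})$.
By Proposition~\ref{kac}(1) and induction, each $\gamma_t$ is a root.
For $r\in J$ there is nothing to prove.
\end{proof}

To double the construction, we apply it also to $-B$, whose orientation is $-\Omega$, and negate the resulting labels and co-labels.
By Lemma~\ref{antipodal}, the cones $\hCone_\Omega(v)$ and $-\hCone_{-\Omega}(v')$ are the maximal cones of a fan.
Two of them coincide exactly when their label sets do, since the labels are the primitive inward normals.
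Form the adjacency graph of these cones, with a half-edge for each unshared facet.
We define $\DCamb_\Omega$ to be the connected component of $D$, and $\DC_\Omega$ to be its labeling.

For acyclic $B$, the fan is the doubled Cambrian fan of \cite{afframe}.
For the oriented cycle, we recover the framework of \cite{oriented}, because by Corollary~\ref{cluster cor} and \cite[Corollary~1.2]{oriented} both frameworks are the exchange graph labeled by $\c$-vectors.

\section{Proof of Theorem~\ref{camb thm}}\label{tits sec}
The key step is to show that the new labels impose no new conditions inside the Tits cone.
We do this by comparing each of them with an imaginary root.

\begin{lemma}\label{imaginary}
Let $J=\set{1,\dots,m}$ be acyclic, numbered so that $b_{ij}>0$ implies $i<j$.
Suppose $J\cup\set r$ is not acyclic.
Define $e_m,\dots,e_1$ in turn by
\[e_j=[b_{jr}]_++\sum_{j<i\le m}b_{ji}e_i.\]
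Then $\theta=\alpha_r+\sum_{j\in J}e_j\alpha_j$ is a positive imaginary root.
\end{lemma}
\begin{proof}
Put $\theta_j=\alpha_r+\sum_{j\le i\le m}e_i\alpha_i$, so that $\theta_{m+1}=\alpha_r$ and $\theta_1=\theta$.
We have
\[-K(\alpha_j\ck,\theta_{j+1})=|b_{jr}|+\sum_{j<i\le m}b_{ji}e_i\ge e_j\ge0.\]
By Proposition~\ref{kac}(1) and descending induction, each $\theta_j$ is a root.

Set $e_r=1$.
With sums over $J\cup\set r$, we compute
\[\tfrac12K(\theta,\theta)=\sum_id_ie_i\Bigl(e_i-\sum_l[b_{il}]_+e_l\Bigr)=d_r\Bigl(1-\sum_{j\in J}[b_{rj}]_+e_j\Bigr).\]
By hypothesis there are $j_1,\dots,j_t\in J$ with $b_{rj_1},b_{j_1j_2},\dots,b_{j_tr}$ all positive.
Then $e_{j_t},\dots,e_{j_1}$ are all at least $1$, so $K(\theta,\theta)\le0$.
\end{proof}

\begin{proposition}\label{same in Tits}
If $v$ is $\Omega$-sortable, then $\hCone_\Omega(v)\cap\Tits(A)=\Cone_\Omega(v)\cap\Tits(A)$.
\end{proposition}
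\begin{proof}
Put $J=J(v)$ and $c=c(\Omega,J)$, and suppose $J\cup\set r$ is not acyclic.
By Proposition~\ref{is lift}, it is enough to show that $\hC^r_\Omega(v)$ is nonnegative on $\Cone_\Omega(v)\cap\Tits(A)$.

Obtain $B'$ from $B_{J\cup\set r}$ by replacing $b_{jr}$ and $b_{rj}$ by $0$ whenever $b_{jr}<0$.
Then $B'$ is skew-symmetrizable with the same $d_i$, it is acyclic with Coxeter element $cs_r$, and $B'_J=B_J$.
The first block of the sorting word of $v$ contains all of $J$ and omits $s_r$.
So in the Cambrian framework for $B'$, the label of $v$ indexed by $r$ is $c\alpha_r$, computed using $\Cart(B')$.
Applying the letters of $c$ one at a time, we see that this label is the vector $\theta$ of Lemma~\ref{imaginary}.

By Proposition~\ref{is lift}, the vectors $\hC_\Omega^r(v)$ and $\theta$ are the $\c$-vectors indexed by $r$ in the lifts of $\Cone_c(v)$ to $B$ and to $B'$.
Let $h_{rj}$ and $h'_{rj}$ be the corresponding numbers from Lemma~\ref{lift}.
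They are computed from the same $F$-polynomials, and $-b'_{ri}\ge-b_{ri}$ for all $i\in J$, so $h'_{rj}\ge h_{rj}$.
By \eqref{lift eq},
\begin{equation}\label{key}
\hC_\Omega^r(v)=\theta+d_r\sum_{j\in J}(h'_{rj}-h_{rj})\beta_j\ck,
\end{equation}
where the $\beta_j$ are the elements of $C_c(v)$.
The sum is nonnegative on $\Cone_\Omega(v)$.
Lemma~\ref{imaginary} says that $\theta$ is a positive imaginary root for $A$, so $\theta$ is nonnegative on $\Tits(A)$.
\end{proof}

\begin{remark}
For the oriented cycle, $\theta$ is the sum $\delta$ of the simple roots, and \eqref{key} plays the role of \cite[Lemma~7.5]{oriented}.
In Example~\ref{triangle ex}, we have $\theta=2\alpha_1+\alpha_2+\alpha_3$ and $\gamma=\theta+C_\Omega^1(v)+C_\Omega^2(v)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{camb thm}]
The last assertion follows from Theorem~\ref{fibers} and Proposition~\ref{same in Tits}.
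In particular, the cones $\hCone_\Omega(v)$ cover $\Tits(A)$.
They are distinct, and each meets the interior of $\Tits(A)$, because $\hCone_\Omega(v)$ contains $vD$.
They belong to $\G(B)$ by Proposition~\ref{is lift}.
Any cone in $\G(B)$ that meets the interior of $\Tits(A)$ has an interior point in common with one of these countably many cones, and so equals it.

Next we find the adjacencies among these cones.
Fix $v$, and put $J=J(v)$ and $c=c(\Omega,J)$.
Since $W_J$ is an order ideal in the weak order, $v$ has the same lower covers in $\Camb_\Omega$ as in $\Camb_c$.
All negative labels of $v$ lie in $C_c(v)$.
By Theorem~\ref{acyclic frame} and Proposition~\ref{is lift}, the cones across the facets of $\hCone_\Omega(v)$ with negative labels are exactly the cones $\hCone_\Omega(v')$ with $v'\lessdot v$.
A shared facet has a negative label on one of its two sides.
Hence the adjacency graph is $\Camb_\Omega$, with all edges directed downward.

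This graph is connected, so it is a framework.
We have just seen that every edge with a negative label is full.
Every $v\neq e$ has a lower cover, and thus a negative label.
Length decreases along directed edges.
So the framework is descending, and the other properties follow from \cite[Theorem~4.20]{framework}.
The labels are roots by Proposition~\ref{are roots}.
\end{proof}

\section{Cones that miss both Tits cones}\label{missing sec}
Let $\G^+(B)$ be the set of cones in $\G(B)$ that meet the interior of $\Tits(A)$, and let $\G^-(B)$ be the set of those that meet the interior of $-\Tits(A)$.
By Theorem~\ref{camb thm} for $-B$ and Lemma~\ref{antipodal},
\begin{equation}\label{G minus}
\G^-(B)=\G(B)\cap-\G^+(-B).
\end{equation}
We call $B$ \newword{covered} if $\G(B)=\G^+(B)\cup\G^-(B)$.
In this section we show that an indecomposable covered matrix is on the list in Theorem~\ref{double thm}.

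For $X\in\G(B)$, let $J^+(X)$ be the set of $i$ such that $\rho_i$ is not a $\g$-vector of $X$.
Define $J^-(X)$ in the same way using $-\rho_i$.

\begin{lemma}\label{test}
If $X\in\G^+(B)$, then $J^+(X)$ is acyclic.
If $X\in\G^-(B)$, then $J^-(X)$ is acyclic.
\end{lemma}
\begin{proof}
If $X=\hCone_\Omega(v)$, then $J^+(X)\subseteq J(v)$ by Lemma~\ref{lift} and Proposition~\ref{is lift}.
The second assertion follows from the first by \eqref{G minus}.
\end{proof}

\begin{lemma}\label{hereditary}
If $B$ is covered, then so is every $B_J$.
\end{lemma}
\begin{proof}
Let $X\in\G(B_J)$.
Its lift contains an interior point of $\Tits(A)$ or of $-\Tits(A)$.
This point restricts to a point of $X$ in the interior of $\Tits(A_J)$ or of $-\Tits(A_J)$.
\end{proof}

We say that $B$ is a \newword{weighted cycle} if $n\ge3$ and we can identify $I$ with $\mathbb Z/n\mathbb Z$ so that $b_{i,i+1}=p_i>0$ and $b_{i+1,i}=-q_i<0$, with all other entries zero.
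The \newword{weights} are $\kappa_i=p_iq_i$.
Since $d_ip_i=d_{i+1}q_i$, the products $\prod p_i$ and $\prod q_i$ have a common value $P$, and $P^2=\prod\kappa_i$.
The oriented $n$-cycle is the case $P=1$.
The matrices in Theorem~\ref{double thm}(3) are the weighted cycles with weights $(2,2,1)$.

\begin{lemma}\label{Q}
Let $B$ be a weighted cycle, and let $Q$ be the cone reached by mutating at $n-1,n-2,\dots,1,n$.
\begin{enumerate}
\item $J^+(Q)=I$ and $J^-(Q)\supseteq\set{3,\dots,n}$.
\item If $P>\kappa_n$, then $-\rho_1+q_n^{-1}(P-\kappa_n)\rho_n$ is a $\g$-vector of $Q$.
If in addition $J^-(Q)\ne I$, then $p_n=q_n=P-\kappa_n$ and $\kappa_1\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m_n=1$, put $m_j=p_j\cdots p_{n-1}$ for $2\le j\le n-1$, and put
\[m_1=[p_1m_2-q_n]_+=[P-\kappa_n]_+/p_n.\]
Just before the mutation at $j\le n-1$, the $\c$-vectors are
\[\alpha_1,\ \dots,\ \alpha_j,\ -\alpha_{j+1},\ \dots,\ -\alpha_{n-1},\ \textstyle\sum_{i>j}m_i\alpha_i.\]
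Indeed, by \eqref{transition}, that mutation negates $\alpha_j$, adds $m_j\alpha_j$ to the last vector, and changes nothing else.
After $n-1$ mutations, the $\c$-vectors are $-\alpha_1,\dots,-\alpha_{n-1}$ and $\gamma=\sum_im_i\alpha_i$.
The $\g$-vectors are then $\rho_n$ and
\[g_j=-\rho_j+(d_j/d_n)m_j\rho_n\qquad(1\le j\le n-1).\]

We have $\omega(\alpha_1\ck,\gamma)=p_1m_2-q_n$.
For $2\le j\le n-1$, we have $\omega(\alpha_j\ck,\gamma)=m_j-q_{j-1}m_{j-1}$, which equals $(1-\kappa_{j-1})m_j\le0$ when $j\ge3$.
By Theorem~\ref{known}(2), the last mutation replaces $\rho_n$ by
\[g=-\rho_n+m_1g_1+[m_2-q_1m_1]_+\,g_2.\]
Since $m_2>0$, at least one of the first two coordinates of $g$ is negative.
Also, $g_j$ has two nonzero coordinates for $j\ge2$.
This proves (1).

Suppose $P>\kappa_n$, so that $m_1>0$.
Since $d_1/d_n=p_n/q_n$, the vector $g_1$ is as stated in (2).
If $J^-(Q)\neq I$, then we must have $g=-\rho_1$.
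Comparing coordinates gives $m_1=1$, $m_2\le q_1$ and $p_n=q_n$.
So $P-\kappa_n=p_n$ and $\kappa_1\ge p_1m_2=1+q_n\ge2$.
\end{proof}

\begin{proposition}\label{weighted}
A covered weighted cycle either has all weights equal to $1$ or is a triangle with weights $(2,2,1)$.
\end{proposition}
\begin{proof}
Number the cycle so that $\kappa_n$ is a smallest weight.
Then $P^2\ge\kappa_n^3$.
If $P\le\kappa_n$, this forces $P=1$.
So suppose $P>\kappa_n$.
By Lemmas~\ref{test} and~\ref{Q}, we have $Q\notin\G^+(B)$.
Hence $Q\in\G^-(B)$, and $J^-(Q)\ne I$.
Lemma~\ref{Q}(2) gives $\kappa_n=p_n^2$ and $p_n^2+p_n=P\ge p_n^3$.
Thus $\kappa_n=1$ and $P=2$, and also $\kappa_1\ge2$.

This argument applies to every numbering with $\kappa_n=1$.
So the weights have product $4$, some weight is $1$, and no two consecutive weights are $1$.
Up to rotation, the weights are $(2,2,1)$ or $(2,1,2,1)$.
In the second case, after rotating, we have
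\[B=\begin{bmatrix*}[r]0&2&0&-1\\-1&0&1&0\\0&-1&0&1\\1&0&-2&0\end{bmatrix*},\qquad(d_1,d_2,d_3,d_4)=(1,2,2,1).\]
Mutating at $1$ and $3$ gives the $\c$-vectors $-\alpha_1$, $2\alpha_1+\alpha_2$, $-\alpha_3$, $\alpha_3+\alpha_4$.
Mutating next at $2$ and $4$ gives $\alpha_1+\alpha_2$, $-2\alpha_1-\alpha_2$, $\alpha_3+2\alpha_4$, $-\alpha_3-\alpha_4$.
The corresponding $\g$-vectors are
\[-\rho_1+\rho_2,\qquad-2\rho_1+\rho_2,\qquad-\rho_3+2\rho_4,\qquad-\rho_3+\rho_4.\]
None of them is of the form $\pm\rho_i$, so Lemma~\ref{test} shows that $B$ is not covered.
\end{proof}

\begin{proposition}\label{nonacyclic}
If $B$ is indecomposable, covered and not acyclic, then $B$ is a weighted cycle.
\end{proposition}
\begin{proof}
Let $Z$ be the vertex set of a shortest oriented cycle in $\Omega$, and put $m=|Z|$.
This cycle has no chords, so $B_Z$ is a weighted cycle.
For any cyclic numbering of $Z$, let $\widehat Q$ be the lift of the cone $Q$ of Lemma~\ref{Q}.
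By Lemma~\ref{lift}, we have $J^+(\widehat Q)=Z$ and $J^-(\widehat Q)\supseteq I\setminus\set{1,2}$.
So $\widehat Q\notin\G^+(B)$, and therefore $\widehat Q\in\G^-(B)$.
By \eqref{G minus} and Lemma~\ref{antipodal}, we get $\G(-B)=-\G(B)$, so $-B$ is covered too.

Suppose $Z\ne I$.
Then $b_{ik}\neq0$ for some $i\in Z$ and $k\notin Z$.
Replacing $B$ by $-B$ if necessary, we may assume that $b_{ik}>0$.
The vector $\rho_k$ is a $\g$-vector of $\widehat Q$.
We will choose the numbering of $Z$ so that $J^-(\widehat Q)$ contains an oriented cycle, contradicting Lemma~\ref{test}.

\noindent\textbf{Case 1.} $b_{i-1,k}\ge0$.
Number $Z$ so that $i=2$.
Since $b_{2k}>0$, Lemma~\ref{compatible} gives $2\in J^-(\widehat Q)$.
Either $b_{1k}>0$, or else $b_{1k}=0$ while $b_{12}$ and $b_{2k}$ are positive.
So the same lemma gives $1\in J^-(\widehat Q)$, and thus $Z\subseteq J^-(\widehat Q)$.

\noindent\textbf{Case 2.} $b_{i-1,k}<0$.
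Number $Z$ so that $i=1$.
Lemma~\ref{compatible} gives $1\in J^-(\widehat Q)$, so $J^-(\widehat Q)$ contains $m$, $1$ and $k$.
These form an oriented triangle, because $b_{m1}$, $b_{1k}$ and $b_{km}$ are positive.
\end{proof}

We turn to acyclic matrices.

\begin{lemma}\label{proper finite}
If $B$ is indecomposable, acyclic and covered, then $W_J$ is finite for every $J\subsetneq I$.
\end{lemma}
\begin{proof}
Suppose not.
By Lemma~\ref{hereditary}, we may assume that $I=J\cup\set k$, where $k\notin J$, the group $W_J$ is infinite and irreducible, and $k$ is adjacent to $J$.
Number $I$ so that $c=s_1\cdots s_n$.
The matrix $B'=\mu_{k-1}\cdots\mu_1B$ is acyclic, has Cartan companion $A$, and has $b'_{kj}\ge0$ for all $j$.
The Coxeter element of $-B'_J$ is
\[z=s_{k-1}\cdots s_1s_n\cdots s_{k+1}.\]
Let $\Psi$ be the set of roots \eqref{psi} associated to the infinite reduced word $z^\infty$.
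It is an infinite set of positive roots in $V_J$, with $z\Psi\subseteq\Psi$ and $\Psi\setminus z\Psi$ finite.

We claim that for each $j\in J$, the $\alpha_j$-coordinate $[\psi]_j$ is unbounded on $\Psi$.
Applying the letters of $z$ one at a time gives
\[[\psi]_j+[z\psi]_j=\sum_{i\in J\setminus\set j}|a_{ji}|\,e_i,\]
where $e_i$ is $[\psi]_i$ or $[z\psi]_i$, according to the order of $s_i$ and $s_j$ in $z$.
So if the $\alpha_j$-coordinate is bounded on $\Psi$, then so is the $\alpha_i$-coordinate for each neighbor $i$ of $j$ in $J$.
Since $J$ is connected, $\Psi$ would be finite.
This proves the claim.

It follows that $K(\alpha_k,\psi)$ is unbounded below on $\Psi$, while $K(\psi,\psi)$ is bounded.
By Proposition~\ref{kac}, we can choose $\psi\in\Psi$ so that $\psi+\alpha_k$ is an imaginary root.
Choose $m\ge1$ so that $\psi$ is among the roots \eqref{psi} of $z^m$.

The element $z^m$ is $z$-sortable with cone $z^mD_J$.
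By Lemma~\ref{antipodal}, the cone $X=-z^mD_J$ belongs to $\G(B'_J)$.
Since $b'_{kj}\ge0$, all numbers $h_{kj}$ in Lemma~\ref{lift} vanish, and the lift of $X$ to $B'$ is
\[Y=\set{x\in V^*: x|_{V_J}\in X,\ \br{x,\alpha_k}\ge0}.\]
The cone $Y$ misses the interior of $\Tits(A)$, because $X\subseteq-\Tits(A_J)$ and $W_J$ is infinite.
It misses the interior of $-\Tits(A)$, because the positive imaginary root $\psi+\alpha_k$ is nonnegative on $Y$.

It remains to move $Y$ back to $\G(B)$.
If $s_i$ is the first letter of the Coxeter element of an acyclic matrix, then the mutation map $\eta_i$ of that matrix agrees with $s_i$ on the halfspace where $\alpha_i\le0$.
So if $Y'$ is a $\g$-vector cone of the mutated matrix and $\alpha_i\ge0$ on $Y'$, then $s_iY'$ is a $\g$-vector cone of the original matrix.
We apply this for $i=k-1,\dots,1$.
The required condition is that $s_{k-1}\cdots s_{i+1}\alpha_i$ be nonnegative on $Y$, and it holds because this is one of the roots \eqref{psi} of $z^m$.
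Thus $s_1\cdots s_{k-1}Y\in\G(B)$.
Both Tits cones are $W$-invariant, so $B$ is not covered, a contradiction.
\end{proof}

\begin{proposition}\label{acyclic}
If $B$ is indecomposable, acyclic and covered, and $n\ge3$, then $A$ is of finite or affine type.
\end{proposition}
\begin{proof}
Separating off the full blocks of the sorting word, we can write each $c$-sortable element as $v=c^mu$, where $u$ is $c$-sortable, $J(u)\ne I$, and $C_c(v)=c^mC_c(u)$.
By Lemma~\ref{proper finite}, there are only finitely many such $u$.
Since $c$ preserves $\omega$, the seeds of $v$ and $u$ have the same exchange matrix, up to reindexing.
So only finitely many exchange matrices occur in $\G^+(B)$.
The same argument for $-B$, with \eqref{G minus}, applies to $\G^-(B)$.
Hence the mutation class of $B$ is finite.
By \cite[Theorem~3.5]{Seven}, an indecomposable acyclic matrix with $n\ge3$ and finite mutation class has a Dynkin or extended Dynkin diagram.
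That is, its Cartan companion is of finite or affine type.
\end{proof}

\section{Proof of Theorem~\ref{double thm}}\label{final sec}
We first treat the two exceptional triangles.

\begin{proposition}\label{triangle}
The matrices in Theorem~\ref{double thm}\textup{(3)} are covered.
\end{proposition}
\begin{proof}
Mutation at $3$ turns each of them into an acyclic matrix of type $B_3$ or $C_3$, so $|\G(B)|=20$ by \cite{ca2}.
As $\G(B)$ is finite and has a cone on both sides of every facet, its cones cover $V^*$.
Thus $\G(B)=-\G(-B)$ by Lemma~\ref{antipodal}.

The $\Omega$-sortable elements are the identity, the three simple reflections, and the elements with $|J(v)|=2$.
Of the last kind, there are three for each edge of weight $2$ and two for the edge of weight $1$.
So $|\G^+(B)|=12$, and likewise $|\G^-(B)|=12$.
It is now enough to show that at most $4$ cones belong to both sets.

By Lemma~\ref{test}, such a cone has $\g$-vectors $\rho_k$ and $-\rho_j$ for some $j\ne k$.
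Lemma~\ref{compatible} forces $j=k+1$.
We have $P=2$ and $\kappa_3=1$, so $\rho_3-\rho_1$ spans a ray of the $\g$-vector fan by Lemma~\ref{Q}(2).
Hence $\rho_3$ and $-\rho_1$ do not span a face of the fan, and $k\neq3$.
Each of the two remaining pairs lies in at most two maximal cones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{double thm} and Corollary~\ref{cluster cor}]
By Lemma~\ref{antipodal}, a cone of $-\G(-B)$ that is adjacent to a cone of $\G(B)$ belongs to $\G(B)$.
With Theorem~\ref{camb thm} and \eqref{G minus}, this shows that $\DCamb_\Omega$ is the component of $D$ in the adjacency graph of $\G^+(B)\cup\G^-(B)$, labeled by $\c$-vectors.
So it is a polyhedral framework and an induced subgraph of the exchange graph.
It is complete if and only if $B$ is covered.
The corollary will therefore follow from Theorem~\ref{camb thm} and the classification of covered matrices.

Let $B$ be indecomposable.
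If $B$ is covered, then it satisfies (1), (2) or (3), by Propositions~\ref{weighted}, \ref{nonacyclic} and~\ref{acyclic}.
Conversely, under (1), the interiors of $\Tits(A)$ and $-\Tits(A)$ contain the complement of a hyperplane, so $B$ is covered.
Case (3) is Proposition~\ref{triangle}.
Case (2) is noted in \cite{afframe}, and can be seen as follows.
Suppose $W$ is infinite and $b_{12}>0$.
Then $\Camb_\Omega$ is the path $s_2,e,s_1,s_1s_2,\dots$, and its only half-edge is at $s_2$.
The cone of $s_2$ is spanned by $\rho_1$ and $-\rho_2$, so across this half-edge lies $-D$, a vertex of the antipodal copy.
Symmetrically, the only half-edge of the antipodal copy leads to $D$.
So the doubled graph has no half-edges.

Next suppose that $B$ is indecomposable and covered.
A cone with only positive labels contains $D$, and so equals $D$.
Thus the framework is descending exactly when it has no infinite directed path.
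A directed path that enters $\G^+(B)$ stays there and is finite, by the proof of Theorem~\ref{camb thm}.
Along a directed path in $\G^-(B)$, the lengths of the corresponding $(-\Omega)$-sortable elements increase.
So the framework is descending if there are only finitely many $(-\Omega)$-sortable elements.
This holds in finite type, for the oriented cycle, and in case (3), because $W_J$ is then finite for every acyclic $J$.
In the remaining cases, $B$ is acyclic and $W$ is infinite, and the prefixes of $(c^{-1})^\infty$ give an infinite directed path in the antipodal copy.

Finally, let $B$ be decomposable.
The cones in $\G(B)$ are the products of the $\g$-vector cones of the blocks, and $\Tits(A)$ is the product of their Tits cones.
A block with finite Coxeter group has the whole space as its Tits cone, so it has no effect on whether $B$ is covered.
It remains to show that $B$ is not covered if two blocks $B_1$ and $B_2$ have infinite Coxeter groups.
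There is a cone $X_1\in\G(B_1)\setminus\G^+(B_1)$: take the negative of the fundamental chamber if $B_1$ is acyclic, and otherwise take a lift of the cone $Q$ of Lemma~\ref{Q}.
The fundamental chamber $D_2$ of the second block is not in $\G^-(B_2)$.
So $X_1\times D_2$ misses the interiors of both Tits cones for $B_1\oplus B_2$, and $B$ is not covered, by Lemma~\ref{hereditary}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
G.~Barkley and C.~Defant,
\emph{The affine Tamari lattice.}
Preprint, 2025. arXiv:2502.07198.

\bibitem{ca2}
S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras II: Finite type classification.}
Invent. Math. \textbf{154} (2003), 63--121.

\bibitem{ca4}
S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras IV: Coefficients.}
Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{GHKK}
M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich,
\emph{Canonical bases for cluster algebras.}
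J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{Kac}
V.~Kac,
\emph{Infinite-dimensional Lie algebras.}
Third edition, Cambridge University Press, 1990.

\bibitem{NC}
A.~N\'ajera Ch\'avez,
\emph{$\c$-vectors and dimension vectors for cluster-finite quivers.}
Bull. Lond. Math. Soc. \textbf{45} (2013), 1259--1266.

\bibitem{NS}
T.~Nakanishi and S.~Stella,
\emph{Diagrammatic description of $c$-vectors and $d$-vectors of cluster algebras of finite type.}
Electron. J. Combin. \textbf{21(1)} (2014), Paper 1.3.

\bibitem{NZ}
T.~Nakanishi and A.~Zelevinsky,
\emph{On tropical dualities in cluster algebras.}
Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem{Qin}
F.~Qin,
\emph{Applications of the freezing operators on cluster algebras.}
Preprint, 2024. arXiv:2407.03186.

\bibitem{sortable}
N.~Reading,
\emph{Clusters, Coxeter-sortable elements and noncrossing partitions.}
Trans. Amer. Math. Soc. \textbf{359} (2007), 5931--5958.

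\bibitem{universal}
N.~Reading,
\emph{Universal geometric cluster algebras.}
Math. Z. \textbf{277} (2014), 499--547.

\bibitem{typefree}
N.~Reading and D.~Speyer,
\emph{Sortable elements in infinite Coxeter groups.}
Trans. Amer. Math. Soc. \textbf{363} (2011), 699--761.

\bibitem{cyclic}
N.~Reading and D.~Speyer,
\emph{Sortable elements for quivers with cycles.}
Electron. J. Combin. \textbf{17(1)} (2010), Research Paper 90.

\bibitem{framework}
N.~Reading and D.~Speyer,
\emph{Combinatorial frameworks for cluster algebras.}
Int. Math. Res. Not. (2016), no.~1, 109--173.

\bibitem{afframe}
N.~Reading and D.~Speyer,
\emph{Cambrian frameworks for cluster algebras of affine type.}
Trans. Amer. Math. Soc. \textbf{370} (2018), 1429--1468.

\bibitem{oriented}
N.~Reading and D.~Speyer,
\emph{A Cambrian framework for the oriented cycle.}
Electron. J. Combin. \textbf{22(4)} (2015). arXiv:1506.04210.

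\bibitem{Ringel}
C.~M.~Ringel,
\emph{The regular components of the Auslander--Reiten quiver of a tilted algebra.}
Chinese Ann. Math. Ser. B \textbf{9} (1988), 1--18.

\bibitem{Seven}
A.~Seven,
\emph{Cluster algebras and semipositive symmetrizable matrices.}
Trans. Amer. Math. Soc. \textbf{363} (2011), 2733--2762.

\bibitem{Speyer}
D.~Speyer,
\emph{Powers of Coxeter elements in infinite groups are reduced.}
Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

\bibitem{ST}
D.~Speyer and H.~Thomas,
\emph{Acyclic cluster algebras revisited.}
In \emph{Algebras, quivers and representations}, Abel Symp. \textbf{8}, Springer, 2013, 275--298.

\end{thebibliography}
\end{document}
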